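\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, mathtools, enumitem}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title[A short proof of the nonlocal Bramson correction]{A short proof of the Bramson correction for Fisher--KPP equations with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
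  We give an elementary proof of Graham's theorem that Fisher--KPP fronts with nonlocal diffusion lie at $c_* t - \frac{3}{2\lambda_*} \log t + \cO(1)$.
  It covers every regular equation, including those whose kernel is singular or asymmetric.
  We trap the solution between two explicit barriers, using only Taylor's formula and the comparison principle.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the reaction-diffusion equation
\begin{equation}
  \label{eq:main}
  \partial_t u = \mu \, (J \ast u - u) + f(u), \qquad u(0, \cdot\,) = \one_{\R_-},
\end{equation}
on the real line, where $\mu > 0$, $J$ is a Borel probability measure, and $\R_\pm$ are the open half-lines.
The solution forms a front between the states $1$ and $0$.
We locate its level $\theta \in (0, 1)$ by
\begin{equation*}
  \sigma_\theta(t) \coloneqq \sup\{x \in \R \mid u(t, x) \geq \theta\}.
\end{equation*}

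For the classical equation, in which the diffusion is the Laplacian, Bramson~\cite{Bramson78, Bramson83} discovered that the front falls logarithmically behind uniform motion:
\begin{equation}
  \label{eq:Bramson}
  \sigma_\theta(t) = c_* t - \frac{3}{2\lambda_*} \log t + \cO_\theta(1).
\end{equation}
His argument was probabilistic, and Hamel, Nolen, Roquejoffre, and Ryzhik~\cite{HNRR} later found a PDE proof.
For special reactions, \eqref{eq:main} describes the maximum of a branching random walk, for which the corresponding results are due to Addario-Berry and Reed~\cite{ABR} and A\"{\i}d\'ekon~\cite{Aidekon}.
Graham~\cite{Graham} established \eqref{eq:Bramson} for \eqref{eq:main} with a general KPP reaction.
Our aim is a much shorter proof of his theorem.

The existing nonlocal proofs rest on sharp estimates for a linear evolution.
Graham proves a ballot theorem for a random walk with logarithmic drift, and then calls on the existence and decay of traveling waves.
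Roquejoffre~\cite{Roquejoffre} approximates a Dirichlet heat kernel when $J$ is smooth and even, and in that setting reaches precision $o(1)$.
Besse, Faye, Roquejoffre, and Zhang~\cite{BFRZ} treat the lattice $\mathbb{Z}$ by expanding its Green's function, and the recent work of Hu~\cite{Hu} on $\mathbb{Z}^d$ combines Fourier expansions with random walk estimates.
We need no such estimate and no traveling wave.
We simply write down a subsolution and a supersolution that stay a bounded distance apart.

Our hypotheses are those of~\cite{Graham}:
\begin{enumerate}[leftmargin = 5em, labelsep = 1em, itemsep = 0.6ex, topsep = 1ex]
\item[(F1)] $f \in \mathcal{C}^1([0, 1])$, and $f$ is $\mathcal{C}^{1, \gamma}$ near $0$ for some $\gamma \in (0, 1)$;
\item[(F2)] $f$ vanishes at $0$ and $1$ and is positive in between;
\item[(F3)] $f(s) \leq f'(0) s$ on $[0, 1]$;
\item[(J1)] $J$ is supported in $[-1, 1]$;
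\item[(J2)] $J(\{0\}) = 0$.
\end{enumerate}
Any compactly supported $J \neq \delta_0$ can be brought to this form by rescaling $x$ and $\mu$.
The speed in \eqref{eq:Bramson} is
\begin{equation}
  \label{eq:speed}
  c_* \coloneqq \inf_{\lambda > 0} \frac{\Lambda(\lambda)}{\lambda}, \quad \textrm{where} \quad \Lambda(\lambda) \coloneqq \mu \int \e^{\lambda z} \, J(\dd z) - \mu + f'(0).
\end{equation}

\begin{definition}[\cite{Graham}]
  We call $(\mu, J, f)$ \emph{regular} when $J(\R_+) > 0$ or $f'(0) < \mu$, and \emph{trapping} when $J(\R_+) = 0$ and $f'(0) > \mu$.
\end{definition}

For a regular triple, the infimum in \eqref{eq:speed} is attained.
Indeed, $\Lambda(0) = f'(0) > 0$, so the quotient blows up as $\lambda \to 0^+$.
As $\lambda \to \infty$, it tends to $+\infty$ if $J(\R_+) > 0$, and otherwise approaches $0$ from below.
The minimizers are the zeros of the nonnegative and strictly convex function $\Lambda(\lambda) - c_* \lambda$, so there is exactly one.
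We call it $\lambda_*$.

The following is the main result of~\cite{Graham}.
\begin{theorem}
  \label{thm:reg}
  Suppose $(\mu, J, f)$ is regular and $\theta \in (0, 1)$.
  There is a constant $C$, depending only on $\mu$, $J$, $f$, and $\theta$, for which
  \begin{equation*}
    \Big| \sigma_\theta(t) - c_* t + \frac{3}{2\lambda_*} \log t \, \Big| \leq C \quad \textrm{whenever } t \geq 2.
  \end{equation*}
\end{theorem}

The companion result for trapping equations, also from~\cite{Graham}, costs only a few more lines.
\begin{theorem}
  \label{thm:trapping}
  If $(\mu, J, f)$ is trapping, then $\sigma_\theta$ is bounded on $[0, \infty)$ for every $\theta \in (0, 1)$.
\end{theorem}

By comparison, both theorems persist for all initial data lying between two translates of $\one_{\R_-}$.
We do not revisit the borderline case $J(\R_+) = 0$, $f'(0) = \mu$.

\begin{remark}
  Several of our ingredients are borrowed.
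  The moving frame and exponential weight are those of~\cite{HNRR, Graham}, and the Gaussian shape of the leading edge already underlies the formal theory of Ebert and van~Saarloos~\cite{EvS}.
  The idea of adding a corrector to a profile, and paying for it with a slowly varying parameter, goes back to Fife and McLeod~\cite{FM}.
  It was applied to the Gaussian profile of the classical equation by Nolen, Roquejoffre, and Ryzhik~\cite{NRR}; see also the explicit barriers of Giletti~\cite{Giletti}.
  The closest nonlocal precedents are~\cite{Roquejoffre, BFRZ}, where a truncated cosine corrects an exact solution of the linear equation.

  Our contribution is the choice of corrector, which has two useful features.
  It decays only algebraically, so it absorbs the error between nonlocal and classical diffusion on a whole half-line.
  We can thus use the Gaussian itself in place of an exact linear solution.
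  It is also bounded, so the barriers are accurate up to the front and need not be matched to a wave.
\end{remark}

Section~\ref{sec:comparison} contains the comparison principle and one of its consequences.
Theorems~\ref{thm:reg} and~\ref{thm:trapping} are proved in Sections~\ref{sec:regular} and~\ref{sec:irregular}, and the appendix holds the computation behind the barriers.
The proofs use no result from the works cited above.

\section{The comparison principle}
\label{sec:comparison}

Extend $f$ by zero outside $[0, 1]$.
Then \eqref{eq:main} is an ODE with a Lipschitz vector field in the space of bounded Borel functions, equipped with the supremum norm.
Each datum in this space therefore launches a unique global solution, defined at every point.
We write
\begin{equation*}
  \cN p \coloneqq \partial_t p - \mu \, (J \ast p - p) - f(p).
\end{equation*}
The following form of the standard comparison principle is suited to truncated barriers.

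\begin{lemma}
  \label{lem:comparison}
  Let $p$ and $q$ be Borel functions on $[t_0, \infty) \times \R$ that are continuous in $t$ and bounded on bounded time intervals.
  Suppose that $p \leq q$ at time $t_0$, and that at each point where $p > q$, both functions are differentiable in $t$ and $\cN p \leq 0 \leq \cN q$.
  Then $p \leq q$ everywhere.
\end{lemma}

\begin{proof}
  Let $k \coloneqq \mu + \operatorname{Lip} f$, and let $S$ be the supremum of $(p - q)_+$ on $\big[t_0, t_0 + \frac{1}{2k}\big] \times \R$.
  Wherever $p > q$ in this slab,
  \begin{equation*}
    \partial_t (p - q) \leq \mu \, J \ast (p - q) + f(p) - f(q) \leq k S.
  \end{equation*}
  Given such a point $(t, x)$, apply the mean value theorem from the last earlier time at which $p \leq q$ at $x$.
  This gives $(p - q)(t, x) \leq S/2$.
  Hence $S = 0$, and we can pass to the next slab.
\end{proof}

Comparing with constants and with translates, we see that solutions with nonincreasing data in $[0, 1]$ remain in $[0, 1]$ and remain nonincreasing in $x$.
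This applies in particular to $u$.

We next show that a lower bound at one positive level yields a lower bound at all levels.
Such amplification steps are familiar; one appears, for example, in~\cite{Hu}.

\begin{lemma}
  \label{lem:levels}
  Suppose $g \colon [0, \infty) \to \R$ is Lipschitz and $\inf_{t \geq 0} u(t, g(t)) > 0$.
  Then $\sigma_\theta - g$ is bounded below on $[0, \infty)$ for every $\theta \in (0, 1)$.
\end{lemma}

\begin{proof}
  For $\delta \in (0, 1]$, let $v_\delta$ be the solution with datum $\delta \one_{\R_-}$.
  As $x \to -\infty$, $v_\delta(t, x)$ increases to a limit $\ell_\delta(t)$.
  Dominated convergence in the time-integrated equation gives
  \begin{equation*}
    \ell_\delta(t) = \delta + \int_0^t f(\ell_\delta(s)) \, \dd s.
  \end{equation*}
  By (F2), $\ell_1 \equiv 1$ and $\ell_\delta(t) \to 1$ as $t \to \infty$.

  Now take $\delta \coloneqq \inf_{t \geq 0} u(t, g(t))$ and fix $\tau$ with $\ell_\delta(\tau) > \theta$.
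  For $R$ large, we have
  \begin{equation*}
    v_\delta(\tau, -R) \geq \theta \quad \textrm{and} \quad u(\,\cdot\,, -R) \geq \theta \enspace \textrm{on } [0, \tau],
  \end{equation*}
  the latter by Dini's theorem applied to $u = v_1$.
  The second inequality settles times in $[0, \tau]$.
  For any $t \geq 0$, monotonicity gives $u(t, \cdot + g(t)) \geq \delta \one_{\R_-}$, so $u(t + \tau, g(t) - R) \geq \theta$ by comparison.
  Thus
  \begin{equation*}
    \sigma_\theta(t + \tau) \geq g(t) - R \geq g(t + \tau) - R - \tau \operatorname{Lip} g. \qedhere
  \end{equation*}
\end{proof}

\section{Regular equations}
\label{sec:regular}

In this section and the appendix, $(\mu, J, f)$ is regular and all constants may depend on it.

\subsection{Proof outline}

Define the tilted measure $K(\dd z) \coloneqq \mu \e^{\lambda_* z} J(\dd z)$.
Since $\Lambda(\lambda) - c_* \lambda$ and its derivative vanish at $\lambda_*$,
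\begin{equation}
  \label{eq:moments}
  K(\R) = c_* \lambda_* + \mu - f'(0) \quad \textrm{and} \quad \int z \, K(\dd z) = c_*.
\end{equation}
We also set $a \coloneqq \frac{1}{2} \int z^2 \, K(\dd z)$, which is positive by (J2).

Throughout, $y$ denotes the position relative to the expected front:
\begin{equation*}
  y \coloneqq x - \sigma(t), \qquad \sigma(t) \coloneqq c_* t - \frac{3}{2\lambda_*} \log t.
\end{equation*}
We seek barriers of the form $U(t, x) = \e^{-\lambda_* y} w(t, y)$ with $w$ smooth.
For such a function,
\begin{equation*}
  \e^{\lambda_* y} \partial_t U = \partial_t w - \Big(c_* - \frac{3}{2\lambda_* t}\Big) (\partial_y w - \lambda_* w) \quad \textrm{and} \quad \e^{\lambda_* y} \mu \, J \ast U = K \ast w.
\end{equation*}
Hence \eqref{eq:moments} yields
\begin{equation}
  \label{eq:conjugation}
  \cN U = \e^{-\lambda_* y} \, \cP w + f'(0) U - f(U),
\end{equation}
where
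\begin{align*}
  \cP w &\coloneqq \partial_t w - \cL w - \frac{3}{2t} w + \frac{3}{2\lambda_* t} \partial_y w,\\
  \cL w(y) &\coloneqq \int \big[w(y - z) - w(y) + z \, \partial_y w(y)\big] \, K(\dd z).
\end{align*}
By (F1)--(F3), the nonlinear term in \eqref{eq:conjugation} obeys
\begin{equation}
  \label{eq:reaction}
  0 \leq f'(0) s - f(s) \leq C_f s^{1 + \gamma} \quad \textrm{for } s \in [0, 1]
\end{equation}
with some constant $C_f$.

If we replace $\cL$ by $a \partial_y^2$ and drop the last term of $\cP$, then $y \e^{-y^2/(4at)}$ is an exact solution.
This function neither grows nor decays at fixed $y$ as $t \to \infty$, which explains the coefficient $\frac{3}{2}$.
A bounded correction turns it into a barrier for $\cP$ itself, on either side.

\begin{lemma}
  \label{lem:key}
  There are constants $B, T \geq 1$ and smooth functions $w_\pm$ on $[T, \infty) \times \R$ with the following properties for all $t \geq T$\textup{:}
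  \begin{enumerate}[label = \textup{(\roman*)}, leftmargin = 5em, labelsep = 1em, itemsep = 0.6ex, topsep = 1ex]
  \item
    \label{item:sign}
    $\cP w_- \leq 0 \leq \cP w_+$ for $y \geq 0$;
  \item
    \label{item:size}
    $0 \leq w_+ \leq y + B$ and $w_- \leq 2y$ for $y \geq 0$;
  \item
    \label{item:near}
    $w_+ \geq 1$ and $w_- \leq -1$ for $0 \leq y \leq 1$, while $w_-(t, B + 2) \geq 1$;
  \item
    \label{item:far}
    $y^4 w_-(T, y)$ has a negative limit as $y \to \infty$.
  \end{enumerate}
\end{lemma}

The functions $w_\pm$ are given by formula \eqref{eq:barriers} in the appendix, where the lemma is proved.
Below, we truncate them and compare them with $u$.
Since they start at time $T$, our bounds will involve
\begin{equation*}
  \tilde\sigma(t) \coloneqq \sigma(t + T) - \sigma(T) = c_* t - \frac{3}{2\lambda_*} \log \frac{t + T}{T}.
\end{equation*}
This function is Lipschitz on $[0, \infty)$, and $\tilde\sigma - \sigma$ is bounded on $[2, \infty)$.
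It therefore suffices to bound $\sigma_\theta - \tilde\sigma$.

\subsection{An upper bound}

For $t \geq T$, let
\begin{equation*}
  U(t, x) \coloneqq \e^{-\lambda_* (y - 1)} w_+(t, y) \quad \textrm{and} \quad
  \overline{u} \coloneqq
  \begin{cases}
    1 & \textrm{if } y < 0,\\
    \min\{U, 1\} & \textrm{if } y \geq 0.
  \end{cases}
\end{equation*}
By \ref{item:near}, $\overline{u} = 1$ for all $y \leq 1$, so $\overline{u}$ is continuous.
By \ref{item:size}, it is nonnegative.

Consider a point at which $\overline{u} < 1$.
There $y > 1$, and $\overline{u} = U$ nearby.
By (J1), the convolution at this point only samples the region $y \geq 0$, where $\overline{u} \leq U$.
Thus \eqref{eq:conjugation}, \eqref{eq:reaction}, and \ref{item:sign} give
\begin{equation*}
  \cN \overline{u} \geq \cN U \geq 0.
\end{equation*}
The solution $p(t, x) \coloneqq u(t - T, x - \sigma(T))$ equals $\one_{\{y < 0\}} \leq \overline{u}$ at time $T$, and it can only exceed $\overline{u}$ where $\overline{u} < 1$.
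Hence $p \leq \overline{u}$ by Lemma~\ref{lem:comparison}.
Using \ref{item:size}, we conclude that
\begin{equation*}
  u(t, \tilde\sigma(t) + y) \leq (y + B) \, \e^{-\lambda_* (y - 1)} \quad \textrm{for all } t, y \geq 0.
\end{equation*}
The right side is less than $\theta$ for all large $y$, so $\sigma_\theta - \tilde\sigma$ is bounded above.

\subsection{A lower bound}

Here the nonlinear term works against us.
We absorb it with a faster exponential, a device familiar from the construction of monostable waves~\cite{Diekmann}.
Let $\kappa \coloneqq \gamma \lambda_*/2$.
Then
\begin{equation*}
  \cP \e^{-\kappa y} = -\Big(b + \frac{3}{2t} + \frac{3\kappa}{2\lambda_* t}\Big) \e^{-\kappa y}, \quad \textrm{where} \quad b \coloneqq \int (\e^{\kappa z} - 1 - \kappa z) \, K(\dd z) > 0.
\end{equation*}
By \ref{item:sign} and \ref{item:size}, the function $W \coloneqq w_- + \e^{-\kappa y}$ satisfies
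\begin{equation}
  \label{eq:W}
  \cP W \leq -b \e^{-\kappa y} \quad \textrm{and} \quad W \leq 2y + 1 \quad \textrm{for } t \geq T, \; y \geq 0.
\end{equation}
Moreover, $W \leq 0$ for $0 \leq y \leq 1$ by \ref{item:near}, and \ref{item:far} provides $R > 0$ such that $W(T, y) \leq 0$ for $y \geq R$.

Fix $\eps > 0$ so small that for all $y \geq 0$,
\begin{equation}
  \label{eq:eps}
  \eps (2y + 1) \e^{-\lambda_* y} \leq 1 \quad \textrm{and} \quad C_f \eps^\gamma (2y + 1)^{1 + \gamma} \e^{-\kappa y} \leq b.
\end{equation}
For $t \geq T$, let
\begin{equation*}
  V(t, x) \coloneqq \eps \e^{-\lambda_* y} W(t, y) \quad \textrm{and} \quad
  \underline{u} \coloneqq
  \begin{cases}
    0 & \textrm{if } y < 0,\\
    \max\{V, 0\} & \textrm{if } y \geq 0.
  \end{cases}
\end{equation*}
Then $\underline{u}$ vanishes for $y \leq 1$, is continuous, and takes values in $[0, 1]$.

Consider a point at which $\underline{u} > 0$.
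There $y > 1$, $\underline{u} = V$ nearby, and $J \ast \underline{u} \geq J \ast V$ by (J1).
So \eqref{eq:conjugation}--\eqref{eq:eps} give
\begin{equation*}
  \cN \underline{u} \leq \cN V \leq -\eps b \e^{-(\lambda_* + \kappa) y} + C_f \eps^{1 + \gamma} (2y + 1)^{1 + \gamma} \e^{-(\lambda_* + 2\kappa) y} \leq 0.
\end{equation*}
The solution $q(t, x) \coloneqq u(t - T, x - \sigma(T) - R)$ equals $\one_{\{y < R\}} \geq \underline{u}$ at time $T$, and it can only lie below $\underline{u}$ where $\underline{u} > 0$.
Hence $\underline{u} \leq q$ by Lemma~\ref{lem:comparison}.
Evaluating at $y = B + 2$ and using \ref{item:near}, we find
\begin{equation*}
  u(t, \tilde\sigma(t) + B + 2 - R) \geq \eps \e^{-\lambda_* (B + 2)} \quad \textrm{for all } t \geq 0.
\end{equation*}
By Lemma~\ref{lem:levels}, $\sigma_\theta - \tilde\sigma$ is bounded below for every $\theta \in (0, 1)$.
Theorem~\ref{thm:reg} follows.
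\qed

\section{Irregular equations}
\label{sec:irregular}

For trapping equations, Lemma~\ref{lem:levels} allows us to use step functions as barriers.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:trapping}}]
  Because $J(\R_+) = 0$, we have $\cN \one_{\R_-} = 0$ for $x \geq 0$.
  Because $f'(0) > \mu$, some $\delta \in (0, 1)$ satisfies $f(\delta) \geq \mu \delta$, and then $\cN(\delta \one_{\R_-}) \leq \mu \delta - f(\delta) \leq 0$ for $x < 0$.
  Two applications of Lemma~\ref{lem:comparison} give
  \begin{equation*}
    \delta \one_{\R_-} \leq u(t, \cdot\,) \leq \one_{\R_-} \quad \textrm{for all } t \geq 0.
  \end{equation*}
  Thus $\sigma_\theta \leq 0$, and Lemma~\ref{lem:levels} with $g \equiv -1$ bounds $\sigma_\theta$ from below.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

It remains to construct $w_\pm$.
We work in the diffusive variable $\xi \coloneqq y/\sqrt{at}$.
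On functions of $\xi$, the leading part of $t \cP$ will be
\begin{equation*}
  \cM h \coloneqq -h'' - \frac{\xi}{2} h' - \frac{3}{2} h.
\end{equation*}

\subsection*{Preliminary bounds}

Consider the two profiles
\begin{equation*}
  \phi(\xi) \coloneqq \xi \e^{-\xi^2/4} \quad \textrm{and} \quad \rho(\xi) \coloneqq \frac{1}{(1 + \xi^2)^2}.
\end{equation*}
Differentiation gives
\begin{equation*}
  \cM \phi = -\frac{1}{2} \phi \quad \textrm{and} \quad \frac{\cM \rho}{\rho} = \frac{4 - 20 \xi^2}{(1 + \xi^2)^2} + \frac{2 \xi^2}{1 + \xi^2} - \frac{3}{2}.
\end{equation*}
The last expression equals $\frac{5}{2}$ at $\xi = 0$ and tends to $\frac{1}{2}$ at infinity.
So on $[0, \infty)$, the inequality $\cM \rho \geq \rho/4$ can only fail within a compact subset of $(0, \infty)$, where $\phi$ has a positive minimum.
We may therefore fix $A > 0$ so large that the corrector $\psi \coloneqq \rho - A \phi$ satisfies
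\begin{equation}
  \label{eq:corrector}
  \cM \psi = \cM \rho + \frac{A}{2} \phi \geq \frac{\rho}{4} \quad \textrm{on } [0, \infty).
\end{equation}

Next, let $h$ be $\phi$ or $\psi$, and suppose $at \geq 1$.
We have $|h'| + |h'''| \leq C \rho$ on $\R$.
Also $|\rho'| \leq 2 \rho$, so $\rho$ varies by a factor of at most $\e^2$ on any unit interval.
By (J1) and Taylor's formula,
\begin{equation*}
  \Big| \cL [h(\xi)] - \frac{1}{t} h''(\xi) \Big| \leq \frac{K(\R)}{6 (at)^{3/2}} \sup_{|\eta - \xi| \leq 1} |h'''(\eta)| \leq C t^{-3/2} \rho(\xi).
\end{equation*}
The drift term in $\cP [h(\xi)]$ is $\frac{3}{2\lambda_* t} (at)^{-1/2} h'(\xi)$, which obeys a bound of the same form.
Since $\partial_t [h(\xi)] = -\frac{\xi}{2t} h'(\xi)$, we obtain
\begin{equation}
  \label{eq:Taylor}
  \Big| \cP [h(\xi)] - \frac{1}{t} \cM h(\xi) \Big| \leq C t^{-3/2} \rho(\xi).
\end{equation}

\subsection*{Proof of Lemma~\ref{lem:key}}

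For a constant $B$ chosen below, define
\begin{equation}
  \label{eq:barriers}
  w_\pm(t, y) \coloneqq \sqrt{at} \, \phi(\xi) \pm B \psi(\xi) = \big(\sqrt{at} \mp AB\big) \phi(\xi) \pm B \rho(\xi).
\end{equation}

\ref{item:sign}
Because $\cM \phi = -\phi/2$,
\begin{equation*}
  \cP \big[\sqrt{at} \, \phi(\xi)\big] = \sqrt{at} \, \Big(\cP [\phi(\xi)] + \frac{1}{2t} \phi(\xi)\Big) = \sqrt{at} \, \Big(\cP [\phi(\xi)] - \frac{1}{t} \cM \phi(\xi)\Big).
\end{equation*}
So \eqref{eq:corrector} and \eqref{eq:Taylor} provide a constant $C_1$, independent of $B$, such that
\begin{equation*}
  \Big| \cP \big[\sqrt{at} \, \phi(\xi)\big] \Big| \leq C_1 \frac{\rho(\xi)}{t} \quad \textrm{and} \quad \cP [\psi(\xi)] \geq \Big(\frac{1}{4} - \frac{C_1}{\sqrt{t}}\Big) \frac{\rho(\xi)}{t}
\end{equation*}
for $y \geq 0$ and $at \geq 1$.
Set $B \coloneqq \max\{8 C_1, 3\}$ and take $T \geq \max\{1, a^{-1}, (8 C_1)^2\}$.
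Then
\begin{equation*}
  \pm \cP w_\pm \geq \Big(\frac{B}{8} - C_1\Big) \frac{\rho(\xi)}{t} \geq 0 \quad \textrm{for } t \geq T, \; y \geq 0.
\end{equation*}

\ref{item:size}
Increase $T$ so that $\sqrt{aT} \geq AB$.
The bounds then follow from the second formula in \eqref{eq:barriers}, as $0 \leq \sqrt{at} \, \phi(\xi) \leq y$ and $0 < \rho \leq 1$ for $y \geq 0$.

\ref{item:near}
We have $\sqrt{at} \, \phi(\xi) = y \e^{-y^2/(4at)}$ and $\psi(0) = 1$.
Hence $w_\pm(t, y) \to y \pm B$ as $t \to \infty$, uniformly in $y \in [0, B + 2]$.
Since $B \geq 3$, it suffices to increase $T$ once more.

\ref{item:far}
As $y \to \infty$, the Gaussian term is negligible and $y^4 w_-(T, y) \to -B (aT)^2$.
\qed

\end{document}
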